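\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\e{\varepsilon}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\cO{\mathcal{O}}
\def\fe{\mathfrak{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large Waveguides coupled by windows: a Weyl law with
logarithmic remainder and the Bethe--Sommerfeld property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider parallel planar waveguides of arbitrary widths coupled
by an arbitrary system of windows. We show that at all energies
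$\lambda$ the states can be counted one cross-section at a time,
each edge of a window causing an error $\cO(\ln^2\lambda)$. This
gives the integrated density of states explicitly, up to
$\cO(\ln^2\lambda)$, for periodic and non-periodic windows alike.
We deduce two theorems of Bethe--Sommerfeld type which need no
small parameter. Rectangular three-dimensional waveguides coupled
by periodic full-height windows have finitely many spectral gaps,
for every period. The spectrum of an infinite planar array of
waveguides with aligned windows contains a half-line, even if the
windows are not periodic along the waveguides.
\end{abstract}

\section*{Introduction}

Two strips communicating through an opening in their common wall
form one of the basic models in the theory of quantum waveguides.
It goes back to \cite{ESTV}, where it was shown that for widths
$\pi$ and $d\leqslant\pi$ a window of length $2l$ carries
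$\frac{2l}{\pi}\big(1-\frac{\pi^2}{(\pi+d)^2}\big)^{1/2}$ bound
states, with an error of at most one. Borisov \cite{B06} proved
that the corresponding eigenvalues are simple. He also described
how they are born at the threshold and how they fill an interval as
the window grows. Thus, below the threshold, the number of states is
determined by the cross-sections, and the edges of the window matter
very little. The proofs depend on there being only one open
channel.

With infinitely many windows the main question is which energies
belong to the spectrum. Periodic small windows can open gaps
\cite{BP}. The Bethe--Sommerfeld conjecture predicts finitely many
gaps. For windows, in the form of alternating boundary conditions,
the question was raised in \cite{BC}, \cite{BBC}. It was shown in
\cite{B18} that for a small period $T$ there are no gaps up to
energies of order $T^{-6}$. In the whole space the conjecture is
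proved for smooth potentials \cite{DT}, \cite{P}. In a strip it was
proved for bounded perturbations, provided the period is small
compared with the width \cite{Be}, \cite{B19}. For strong
perturbations it may fail: a counterexample with rough leading
coefficients is given in \cite{AGQ}. We know of no published
theorem of this kind for windows.

The obstacle is one of size. The argument of Dahlberg and Trubowitz
\cite{DT} uses oscillations of order $\lambda^{1/4}$ in the counting
function, whereas a window changes this function by a quantity of
order $\lambda^{1/2}$. Even a two-term Weyl formula is therefore
too coarse. Very precise asymptotics of the integrated density of
states are available for smooth periodic potentials \cite{PS}, but
they come from perturbation theory, which does not apply to a change
of the domain.

In the first part of this paper we remove the obstacle. We prove
that the counting rule of \cite{ESTV}, \cite{B06} persists at all
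energies, with an error $\cO(\ln^2\lambda)$ per edge, although the
number of open channels grows like $\lambda^{1/2}$. We also
determine, with the same accuracy, how the counting function depends
on the quasi-momentum. In the second part we use these estimates to
prove the absence of gaps at high energies in two window-coupled
geometries, with no restriction on the periods or the widths.

\section{Setting of the problem and main results}

Let $\Pi:=\mathbb{R}\times(0,D)$ and $0=y_0<y_1<\ldots<y_J=D$. For
$i=0,\ldots,J$ let $B_i\subseteq\mathbb{R}$ be a locally finite,
possibly empty, union of non-degenerate closed intervals. The set
$\Gamma:=\bigcup_i B_i\times\{y_i\}$ is the system of walls. The
components of $\mathbb{R}\setminus B_i$ are the \emph{windows}, and
the points of $\bigcup_i\partial B_i$ are the \emph{edges}. By $H$
we denote the operator in $L_2(\Pi)$ associated with the form
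$\|\nabla u\|^2$ on the functions in $W_2^1(\Pi)$ vanishing on
$\Gamma$.

The choice $J=2$, $y_1=d$, $D=\pi+d$, $B_0=B_2=\mathbb{R}$ gives
the pair of nonsymmetric waveguides of \cite{ESTV}, \cite{B06}, now
with any number of windows. The choice $J=1$, $B_1=\mathbb{R}$
gives a strip with alternating Dirichlet and Neumann conditions.

If $x_1$ is not an edge, the \emph{transverse operator} $A(x_1)$ is
the operator in $L_2(0,D)$ associated with the form $\|v'\|^2$ on
those $v\in W_2^1(0,D)$ for which $v(y_i)=0$ whenever $x_1\in B_i$.
For a bounded open interval $I$ we put
\begin{equation*}
G(x_1):=\big(\lambda-A(x_1)\big)_+^{1/2},\qquad
\cW_I(\lambda):=\frac{1}{\pi}\int\limits_I\tr G(x_1)\,dx_1,
\end{equation*}
where $t_+:=\max\{t,0\}$. The edges cut $I$ into $m=m(I)$
consecutive intervals of lengths $b_1,\ldots,b_m$. On the $j$th of
them $A$ and $G$ take constant values $A_j$ and $G_j$. We introduce
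the unitary operator
\begin{equation*}
U(\lambda):=\E^{\iu b_mG_m}\cdots\E^{\iu b_1G_1}.
\end{equation*}
It describes a wave that travels to the right and is never
reflected. The operator $U(\lambda)-1$ has finite rank.

We restrict the form of $H$ to the rectangle $I\times(0,D)$ and
count the eigenvalues less than $\lambda$. Their number is denoted
by $N_I^{\mathrm D}(\lambda)$ or $N_I^{\mathrm N}(\lambda)$ if the
lateral sides carry the Dirichlet or the Neumann condition. For
$I=(0,T)$ and the condition $u(T,\cdot)=\E^{\iu\theta}u(0,\cdot)$
it is denoted by $N(\lambda,\theta)$.

\begin{theorem}\label{th1}
There is a constant $C$, depending only on $J$ and $D$, such that
the following holds for all $\lambda\geqslant2$.
\begin{enumerate}
\item\label{th1.1} For each bounded interval $I$, and for
$N_I=N_I^{\mathrm D}$ as well as $N_I=N_I^{\mathrm N}$,
\begin{equation}\label{1.1}
|N_I(\lambda)-\cW_I(\lambda)|\leqslant
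C\big(m(I)\ln^2\lambda+\lambda^{1/2}+|I|\lambda^{-1/2}\big).
\end{equation}
\item\label{th1.2} For $I=(0,T)$ and each integer $p\geqslant1$,
\begin{equation}\label{1.2}
\bigg|\frac{1}{2\pi}\int\limits_{-\pi}^{\pi}
N(\lambda,\theta)\E^{\iu p\theta}\,d\theta
-\frac{\IM\tr\big(U(\lambda)^p-1\big)}{\pi p}\bigg|
\leqslant C\,m(I)\ln^2(\lambda+T).
\end{equation}
\end{enumerate}
\end{theorem}

For $h>0$ let $H_h$ be the Laplacian in $\Pi\times(0,h)$ with the
Dirichlet condition on $\Gamma\times(0,h)$ and on the faces
$x_3=0$, $x_3=h$, defined by its form in the same way as $H$. It
describes rectangular waveguides of height $h$ coupled by
full-height windows.

\begin{theorem}\label{th2}
Let all the sets $B_i$ be $T$-periodic, where $T>0$ is arbitrary.
\begin{enumerate}
\item\label{th2.1} For every $h>0$ the spectrum of $H_h$ contains a
half-line, and hence has finitely many gaps.
\item\label{th2.2} There is $c>0$ such that, for each $\e>0$ and
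all sufficiently large $\lambda$, the set
$\sigma(H)\cap[\lambda-\lambda^{1/2+\e},\lambda]$ contains an
interval of length $c\,\lambda^{3/8}(\ln\lambda)^{-1/2}$.
\end{enumerate}
\end{theorem}

Finally, assume that $B_J=B_0$ and repeat the walls with period $D$
in $x_2$. Let $H_{\mathrm a}$ be the Dirichlet Laplacian in the
plane cut along all these walls. It describes an infinite array of
coupled waveguides. The set
$\mathcal{C}:=\mathbb{R}\setminus\bigcup_iB_i$ consists of the
points $x_1$ at which all the walls are open.

\begin{theorem}\label{th3}
Suppose that for some $c_1,c_2>0$ there exist arbitrarily long
intervals $I$ with
\begin{equation}\label{1.3}
|I\cap\mathcal{C}|\geqslant c_1|I|,\qquad m(I)\leqslant c_2|I|.
\end{equation}
Let $V$ be a bounded real potential, $D$-periodic in $x_2$. Then
$\sigma(H_{\mathrm a}+V)\supseteq[\lambda_0,+\infty)$, where
$\lambda_0$ depends only on $J$, $D$, $c_1$, $c_2$ and
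$\|V\|_\infty$.
\end{theorem}

Several comments are in order. Take the pair of waveguides of
widths $\pi$ and $d$. Let the windows occupy a fraction $\omega$ of
the common wall and let the edges have finite density. The windows
may be periodic, quasi-periodic or random. Dividing (\ref{1.1}) by
$|I|$, we obtain for the integrated density of states
\begin{equation}\label{1.4}
\mathcal{N}(\lambda)=\frac{\omega}{\pi}S_{\pi+d}(\lambda)
+\frac{1-\omega}{\pi}\big(S_\pi(\lambda)+S_d(\lambda)\big)
+\cO(\ln^2\lambda).
\end{equation}
Here $S_a(\lambda):=\sum_{q\geqslant1}
(\lambda-\pi^2q^2/a^2)_+^{1/2}$, and Poisson summation gives
\begin{equation*}
S_a(\lambda)=\frac{a\lambda}{4}-\frac{\lambda^{1/2}}{2}
+\frac{\lambda^{1/4}}{2\sqrt{\pi a}}\sum_{q=1}^\infty
\frac{\sin(2aq\sqrt\lambda-\pi/4)}{q^{3/2}}+\cO(\lambda^{-1/4}).
\end{equation*}
So the two Weyl terms are followed by an explicit oscillating term
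of order $\lambda^{1/4}$. Up to $\cO(\ln^2\lambda)$ the result does
not depend on how the windows are arranged. If the limit defining
$\mathcal{N}$ does not exist, (\ref{1.4}) holds for the upper and
lower limits. We do not know whether the power of the logarithm is
optimal.

If the widths are commensurable and the outer walls have no
windows, some transverse mode vanishes on all the lines $x_2=y_i$,
and the spectrum contains a half-line for this simple reason.
Theorems~\ref{th2} and~\ref{th3} need no such mode. Their scope has
two limits that should be stated. Item~\ref{th2.1} of
Theorem~\ref{th2} uses the separation of the variable $x_3$. For
the planar strip itself we prove only Item~\ref{th2.2}, and not the
finiteness of the number of gaps.

The idea behind Theorem~\ref{th1} is as follows. Let
$\cD=-\iu\,d/dx_1$. Essentially, the counting function is the
number of singular values of $G\cD^{-1}$ exceeding one. The jump of
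$G^{1/2}$ at an edge is extremely close to an operator of rank
$\cO(\ln^2\lambda)$. Hence $G\cD^{-1}$ can be replaced by the
self-adjoint operator $G^{1/2}\cD^{-1}G^{1/2}$, whose eigenvalue
equation is of first order and can be solved. The use of rational
approximation to obtain low rank is taken from numerical linear
algebra \cite{BV}, \cite{BT}. Unitary matrices for billiards with a
barrier, constructed by the Wiener--Hopf method, appear in the
physics literature \cite{Bo}. Testing for gaps by Fourier
coefficients in the quasi-momentum is the idea of \cite{DT}.

Section~2 contains two auxiliary lemmas, and Theorem~\ref{th1} is
proved in Section~3. In Section~4 we show that
$\IM\tr(U(\lambda)-1)$ takes large values. Theorems~\ref{th2}
and~\ref{th3} are proved in Sections~5 and~6.

\section{Functions of the transverse operators}

In this section and the next, the constants $C$ depend only on $J$
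and $D$. There are at most $2^{J+1}$ different transverse
operators. Each is an orthogonal sum of Laplacians on at most $J$
intervals, which we call its \emph{channels}. The spectrum of
$\sqrt A$ is thus a union of at most $J$ arithmetic progressions
with steps $\pi/w$, where $w$ runs over the lengths of the
channels. In particular,
\begin{equation}\label{2.1}
\text{$\sqrt A$ has at most $C(1+s)$ eigenvalues in any interval of
length $s$.}
\end{equation}

\begin{lemma}\label{lm2.1}
Let $A$, $A'$ be transverse operators, $\lambda>0$, and let $\rho$
be a rational function bounded on $[0,+\infty)$. Then
$\rank\big(\rho(A/\lambda)-\rho(A'/\lambda)\big)\leqslant
C\deg\rho$.
\end{lemma}

\begin{proof}
Both forms are restrictions of the Neumann form to closed subspaces
of codimension at most $J+2$. Hence the resolvents
$R=(A/\lambda-z)^{-1}$ and $R'=(A'/\lambda-z)^{-1}$ differ by an
operator of rank at most $2J+4$. We have
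\begin{equation*}
R^q-R'^q=\sum_{i=0}^{q-1}R^i(R-R')R'^{\,q-1-i}.
\end{equation*}
So for $q\leqslant q_0$ the ranges of all these differences lie in
one subspace of dimension at most $(2J+4)q_0$. It remains to expand
$\rho$ in partial fractions.
\end{proof}

\begin{lemma}\label{lm2.2}
For each $\delta\in(0,1/2)$ there are real rational functions
$\rho$, $\psi$ of degree at most $C\ln^2(1/\delta)$ such that for
all $a\geqslant0$
\begin{equation*}
\big|\rho(a)-(1-a)_+^{1/4}\big|\leqslant\delta,\qquad
0\leqslant\psi(a)\leqslant1,\qquad
\big|(1-a)\psi^2(a)-(1-a)_+\big|\leqslant\delta.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\ell\geqslant5$ and $\gamma:=\E^{-\sqrt\ell}$. We use two known
facts. By Newman's lemma \cite{N}, the polynomial
$P(t):=\prod_{q=0}^{\ell-1}(t+\E^{-q/\sqrt\ell})$ satisfies
$|P(-t)|\leqslant\gamma P(t)$ for $\gamma\leqslant t\leqslant1$. By
Stahl's theorem \cite{S}, for $0<\alpha<1$ the best uniform
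approximation of $t^\alpha$ on $[0,1]$ by real rational functions
of degree $n$ has error $\cO(\E^{-2\pi\sqrt{\alpha n}})$. Thus, for
$\alpha=1/8$ and $\alpha=3/4$, there are rational functions
$r_\alpha$ of degree at most $C\ell$ with
$|r_\alpha(t)-t^\alpha|\leqslant\gamma$ on $[0,1]$.

We put $t:=(1-a)/(1+a)\in(-1,1]$, so that $1+a=2/(1+t)$ and
$1-a=2t/(1+t)$, and define
\begin{equation*}
\psi:=\frac{P^2(t)}{P^2(t)+P^2(-t)},\qquad
\rho:=(1+a)\,\psi\;r_{1/8}(t^2)\;r_{3/4}\Big(\frac1{1+a}\Big).
\end{equation*}
For $t\leqslant0$ each factor of $P(t)/P(-t)$ has modulus at most
one, and the factor with $q=0$ is at most $1+t$. Hence
$\psi\leqslant(1+t)^2$ for such $t$, and $(1+a)\psi\leqslant2$ for
all $t$. Therefore
$\big|\rho-\psi\,|1-a|^{1/4}\big|\leqslant C\gamma$.

There are three cases. If $t\geqslant\gamma$, then
$0\leqslant1-a\leqslant1$ and $1-\psi\leqslant\gamma^2$. If
$|t|\leqslant\gamma$, then $|1-a|\leqslant4\gamma$. If
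$t\leqslant-\gamma$, then
$\psi\leqslant\min\{\gamma^2,(1+t)^2\}\leqslant\gamma(1+t)$ and
$|1-a|\leqslant2/(1+t)$. In each case both errors in the lemma are
at most $C\gamma^{1/4}$. This is at most $\delta$ for a suitable
$\ell\leqslant C\ln^2(1/\delta)$.
\end{proof}

\section{Estimates for the counting functions}

Here we prove Theorem~\ref{th1}. Let $I=(0,T)$, and let
$0=e_0<\ldots<e_m=T$ be the end-points of the intervals on which
$A$ is constant. We regard functions on the rectangle as functions
of $x=x_1$ with values in $L_2(0,D)$. For $0<|\theta|\leqslant\pi$
let $\cD$ be the self-adjoint operator $-\iu\,d/dx$ with the
condition $u(T)=\E^{\iu\theta}u(0)$. Then
$\|\cD^{-1}\|=T/|\theta|$.

Let $\fe$ be the sum of the ranges of the operators $G_j$. By
(\ref{2.1}),
\begin{equation}\label{3.1}
\dim\fe\leqslant C\lambda^{1/2},\qquad
\cW_I(\lambda)\leqslant CT\lambda.
\end{equation}
The space of $\fe$-valued functions reduces $\cD$ and $G$, and $G$
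vanishes on its orthogonal complement. Hence $G\cD^{-1}$ and
$\cK:=G^{1/2}\cD^{-1}G^{1/2}$ are compact. By $n(s,\theta)$ and
$\nu(s,\theta)$ we denote the numbers of singular values greater
than $s$ of $G\cD^{-1}$ and of $\cK$, respectively.

\begin{lemma}\label{lm3.1}
We have $\nu(1,\theta)\leqslant\dim\fe+\cW_I(\lambda)$. For $s>0$
and $p\geqslant1$,
\begin{equation*}
\frac1{2\pi}\int\limits_{-\pi}^\pi\nu(s,\theta)\,d\theta
=\frac{\cW_I(\lambda)}{s},\qquad
\frac1{2\pi}\int\limits_{-\pi}^\pi\nu(1,\theta)\E^{\iu p\theta}\,d\theta
=\frac{\IM\tr(U(\lambda)^p-1)}{\pi p}.
\end{equation*}
\end{lemma}

\begin{proof}
The operator $\cK$ is self-adjoint. The mutually inverse maps
$v=\cD^{-1}G^{1/2}f$ and $f=\tau G^{1/2}v$ identify the solutions
of $\cK f=\tau^{-1}f$ with those of $\cD v=\tau Gv$. The latter are
$\fe$-valued and satisfy $v(T)=U_\tau v(0)$, where
\begin{equation*}
U_\tau:=\E^{\iu\tau b_mG_m}\cdots\E^{\iu\tau b_1G_1}\big|_{\fe}.
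\end{equation*}
Consequently,
$\nu(s,\theta)=\sum_{|\tau|<1/s}\dim\ker(U_\tau-\E^{\iu\theta})$.

The matrices $U_\tau$ form an analytic unitary family. By Rellich's
theorem \cite[Ch.~II]{K}, their eigenvectors can be chosen analytic
in $\tau$, and the eigenvalues are $\E^{\iu\alpha_l(\tau)}$ with
real analytic $\alpha_l$, $\alpha_l(0)=0$. The matrix
$-\iu U_\tau^*U_\tau'$ is a sum of matrices unitarily equivalent to
$b_jG_j\geqslant0$. Therefore $\alpha_l'\geqslant0$ and
$\sum_l\alpha_l'=\pi\cW_I(\lambda)$. In particular, each $\alpha_l$
is either zero or strictly increasing. This gives the bound for
$\nu(1,\theta)$. It also gives, for each continuous $2\pi$-periodic
function $F$,
\begin{equation*}
\int\limits_{-\pi}^{\pi}\nu(s,\theta)F(\theta)\,d\theta
=\sum_l\int\limits_{-1/s}^{1/s}F(\alpha_l(\tau))\,\alpha_l'(\tau)\,d\tau.
\end{equation*}
For $F=1$ we get the first identity. For $F=\E^{\iu p\theta}$ and
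$s=1$ the right-hand side equals $(\tr U_1^p-\tr U_{-1}^p)/(\iu p)$.
The operators $G_j$ commute with complex conjugation, so the two
traces are complex conjugate. This yields the second identity.
\end{proof}

For the rest of the section we put
\begin{equation*}
\e:=\frac{1}{4(1+T)\lambda},\qquad\delta:=\e^5,\qquad
L:=m\ln^2(\lambda+T),
\end{equation*}
and take $\rho$, $\psi$ from Lemma~\ref{lm2.2}. Their degrees are
at most $C\ln^2(\lambda+T)$.

\begin{lemma}\label{lm3.2}
If $|\theta|\geqslant\e$, then $G\cD^{-1}=\cK+\cK_1+\cK_2$, where
$\rank\cK_1\leqslant CL$ and $\|\cK_2\|\leqslant\e$.
\end{lemma}

\begin{proof}
The integral kernel of $\cD^{-1}$ equals
$c_-=\iu/(\E^{\iu\theta}-1)$ for $x<x'$ and
$c_+=\E^{\iu\theta}c_-$ for $x>x'$. We have
$|c_\pm|\leqslant\pi/(2\e)$. Thus $G\cD^{-1}-\cK$ is the product of
$G^{1/2}$ and the integral operator with the kernel
\begin{equation}\label{3.2}
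c_\pm\big(G^{1/2}(x)-G^{1/2}(x')\big).
\end{equation}
In (\ref{3.2}) we substitute
$G^{1/2}(x)=\lambda^{1/4}\rho(A(x)/\lambda)+Z(x)$, where
$\|Z(x)\|\leqslant\delta\lambda^{1/4}$. The terms with $Z$ produce
an operator $\cK_2$ of norm at most
$\pi T\delta\lambda^{1/2}/\e\leqslant\e$.

The remaining part of (\ref{3.2}) vanishes on the squares
$(e_{j-1},e_j)^2$ and is constant on each of the other rectangles
$(e_{i-1},e_i)\times(e_{j-1},e_j)$. The corresponding operator
therefore maps every function to a step function with $m$ steps.
Its values lie in the sum of the ranges of
$\rho(A_i/\lambda)-\rho(A_j/\lambda)$. By Lemma~\ref{lm2.1} this
sum has dimension at most $C\deg\rho$. Hence
$\rank\cK_1\leqslant CL$.
\end{proof}

\begin{lemma}\label{lm3.3}
If $|\theta|\geqslant\e$, then
\begin{gather*}
n(1+\e,\theta)-CL\leqslant N(\lambda,\theta)\leqslant n(1,\theta),
\\
n(1+\e,\theta)-CL-\dim\fe\leqslant N_I^{\mathrm D}(\lambda)
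\leqslant N_I^{\mathrm N}(\lambda)\leqslant n(1,\theta)+\dim\fe.
\end{gather*}
\end{lemma}

\begin{proof}
Since $\lambda-A\leqslant G^2$, the inequality
$\|\nabla u\|^2<\lambda\|u\|^2$ implies $\|u'\|<\|Gu\|$, where
$u'=\partial u/\partial x_1$. By the variational principle,
$N(\lambda,\theta)\leqslant n(1,\theta)$. In the Neumann case we
replace $u$ by its orthogonal projection $w$ onto the $\fe$-valued
functions. The strict inequality $\|w'\|<\|Gw\|$ persists, so the
map $u\mapsto w$ is injective on the spectral subspace in question.
The requirement $w(T)=\E^{\iu\theta}w(0)$ amounts to $\dim\fe$
linear conditions. This proves the second upper bound.

We turn to the lower bounds. The domain of $\cD$ contains a space
of $\fe$-valued functions, of dimension $n(1+\e,\theta)$, whose
non-zero elements satisfy $\|Gw\|>(1+\e)\|w'\|$. On this space we
impose the conditions
\begin{equation*}
\big(\psi(A_j/\lambda)-\psi(A_{j+1}/\lambda)\big)w(e_j)=0,\qquad
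j=1,\ldots,m,\qquad A_{m+1}:=A_1.
\end{equation*}
By Lemma~\ref{lm2.1} they lower the dimension by at most $CL$. The
function $u(x):=\psi(A(x)/\lambda)w(x)$ is then continuous in $x$,
and $u(T)=\E^{\iu\theta}u(0)$. As $a\psi^2(a)$ is bounded,
$\psi(A_j/\lambda)$ maps $L_2(0,D)$ boundedly into the form domain
of $A_j$. Hence $u$ belongs to $W_2^1$ and vanishes on $\Gamma$. By
Lemma~\ref{lm2.2}, for $w\neq0$,
\begin{align*}
\|\nabla u\|^2-\lambda\|u\|^2
&\leqslant\|w'\|^2-\|Gw\|^2+\delta\lambda\|w\|^2
\\
&<\big(1-(1+\e)^2+\delta\lambda T^2\e^{-2}\big)\|w'\|^2\leqslant0,
\end{align*}
because $\delta\lambda T^2\e^{-2}\leqslant\e$. In particular,
$w\mapsto u$ is injective, and the lower bound for
$N(\lambda,\theta)$ follows. In the Dirichlet case we add the
$\dim\fe$ conditions $w(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemmas~\ref{lm3.2} and~\ref{lm3.3} and the Ky Fan inequality give,
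for $|\theta|\geqslant\e$,
\begin{equation*}
\nu(1+2\e,\theta)-CL\leqslant N(\lambda,\theta)
\leqslant\nu(1-\e,\theta)+CL.
\end{equation*}
The function $\nu(1,\theta)$ lies between the same bounds. By
Lemma~\ref{lm3.1} and (\ref{3.1}), the integral of
$\nu(1-\e,\theta)-\nu(1+2\e,\theta)$ is at most
$C\e T\lambda\leqslant C$. For $|\theta|<\e$ both $\nu(1,\theta)$
and $N(\lambda,\theta)$ are at most $C(1+T)\lambda$; for the latter
we compare with the Neumann Laplacian in the rectangle without
walls. Therefore
\begin{equation*}
\int\limits_{-\pi}^{\pi}|N(\lambda,\theta)-\nu(1,\theta)|\,d\theta
\leqslant CL,
\end{equation*}
and Lemma~\ref{lm3.1} yields (\ref{1.2}).

The same argument applies to $N_I^{\mathrm D}$ and
$N_I^{\mathrm N}$, which do not depend on $\theta$. It gives
\begin{equation}\label{3.3}
|N_I(\lambda)-\cW_I(\lambda)|\leqslant
C\big(m(I)\ln^2(\lambda+|I|)+\lambda^{1/2}\big).
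\end{equation}
We cut an arbitrary interval $I$ into at most $1+|I|/\lambda$ parts
of length at most $\lambda$ and apply (\ref{3.3}) to each part.
Since $\ln^2\lambda\leqslant C\lambda^{1/2}$, Dirichlet--Neumann
bracketing leads to (\ref{1.1}).
\end{proof}

\begin{remark}\label{rm3.1}
The reality of the operators $G_j$ was used only for (\ref{1.2}).
Estimate (\ref{1.1}) and its proof remain valid, uniformly in
$\vartheta$, if the condition $v(D)=\E^{\iu\vartheta}v(0)$ is added
to the definitions of $H$ and $A(x_1)$. Indeed, (\ref{2.1}) and
Lemma~\ref{lm2.1} still hold in this case.
\end{remark}

\section{Large values of the trace of $U(\lambda)-1$}

In this section and the next, the sets $B_i$ are $T$-periodic,
$I=(0,T)$, and the constants may depend on the whole geometry. The
trace norm is denoted by $\|\cdot\|_1$. We put
\begin{equation*}
f(\lambda):=\IM\tr\big(U(\lambda)-1\big).
\end{equation*}

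\begin{lemma}\label{lm4.1}
There is $c>0$ such that, for each $\e\in(0,1/5]$ and all
sufficiently large $K$, the interval $[K-K^\e,K]$ contains a point
$k$ with $|f(k^2)|\geqslant cK^{1/2}$.
\end{lemma}

The large value comes from waves almost parallel to the walls. To
control the other waves we separate those moving up from those
moving down.

Let $X$ be the disjoint union of two copies of $(0,D)$. The elements
of $L_2(X)$ are pairs $(v_+,v_-)$. Let $P_j$ be the self-adjoint
operator $(v_+,v_-)\mapsto(-\iu v_+',\iu v_-')$ on the channels of
$A_j$, with $v_+=-v_-$ at the Dirichlet ends and $v_+=v_-$ at the
Neumann ends. The group $\E^{-\iu tP_j}$ transports functions with
unit speed, upwards on one copy and downwards on the other. At an
end of a channel a point is reflected, that is, passes to the other
copy, and the function may change sign.

The involution $\Sigma(v_+,v_-):=(v_-,v_+)$ satisfies
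$\Sigma P_j\Sigma=-P_j$. On the subspace $v_+=v_-$ the operator
$P_j^2$ coincides with $A_j$. Hence, for an even function $F$, the
operator $F(\sqrt{A_j})$ is the restriction of $F(P_j)$ to this
subspace. For a bounded function $\varphi$ on $\mathbb{R}$ we put
\begin{equation*}
[\varphi]:=\max_{i,j}\|\varphi(P_i)-\varphi(P_j)\|_1.
\end{equation*}

\begin{lemma}\label{lm4.2}
\begin{enumerate}
\item\label{lm4.2.1} If $\varphi(\eta)=\Phi((\eta-\eta_0)/M)$,
where $M>0$ and $\Phi$ is smooth with support in $[-4,4]$, then
$[\varphi]\leqslant C\|\Phi\|_{C^2}$.
\item\label{lm4.2.2} Let $|F_j|\leqslant1$,
$|\widetilde F_j|\leqslant1$, and $F_j=\widetilde F_j$ on the
support of $\varphi$. Then the products
$Y=F_m(P_m)\cdots F_1(P_1)$ and
$\widetilde Y=\widetilde F_m(P_m)\cdots\widetilde F_1(P_1)$ satisfy
\begin{equation*}
\|Y\varphi(P_1)-\varphi(P_1)Y\|_1\leqslant m[\varphi],\qquad
\|(Y-\widetilde Y)\varphi(P_1)\|_1\leqslant2m^2[\varphi].
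\end{equation*}
\end{enumerate}
For even functions the same estimates hold with $\sqrt{A_j}$ in
place of $P_j$.
\end{lemma}

\begin{proof}
All the $P_j$ extend one symmetric operator with deficiency indices
$(2J,2J)$, defined on the functions vanishing at all the points
$y_i$. So the resolvents of $(P_i-\eta_0)/M$ and $(P_j-\eta_0)/M$
at a point $z$ differ by an operator of rank at most $2J$ and of
trace norm at most $4J/|\IM z|$. We apply the Helffer--Sj\"ostrand
formula \cite[\S2.2]{Da}, with a compactly supported extension of
$\Phi$ whose $\bar\partial$-derivative is bounded by
$C\|\Phi\|_{C^2}|\IM z|$. This proves Item~\ref{lm4.2.1}.

For Item~\ref{lm4.2.2} we move $\varphi$ through the product from
right to left. The operator $\varphi(P_j)$ commutes with the $j$th
factor, and changing its index costs at most $[\varphi]$. This
gives the first estimate. Next, $Y-\widetilde Y$ is a sum of $m$
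products, the $j$th of which contains the factor
$(F_j-\widetilde F_j)(P_j)$. This factor annihilates
$\varphi(P_j)$, which gives the second estimate. The last assertion
follows by restriction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm4.1}]
Let $k\in[K-K^\e,K]$, $U=U(k^2)$ and
$g(\eta):=(k^2-\eta^2)_+^{1/2}$, so that $G_j=g(\sqrt{A_j})$. All
the estimates below are uniform in $k$. We fix
$\varkappa\in(0,1/16)$ such that
\begin{equation}\label{4.1}
16T\varkappa<\min_i(y_i-y_{i-1}).
\end{equation}
Let $\chi$ be a smooth even function, non-increasing on
$[0,+\infty)$, equal to one on $[-1,1]$ and to zero outside
$[-2,2]$. Put $M_r:=2^rK^{3/5}$, and choose $r_0$ so that
$\varkappa K/2<M_{r_0}\leqslant\varkappa K$. We define
\begin{gather*}
\varphi_0(\eta):=\chi\Big(\frac{\eta}{M_0}\Big),\qquad
\varphi_*(\eta):=\chi\Big(\frac{|\eta|-K}{K^{2/5}}\Big),
\\
\varphi_r(\eta):=\chi\Big(\frac{\eta}{M_r}\Big)
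-\chi\Big(\frac{\eta}{M_{r-1}}\Big),\qquad r=1,\ldots,r_0.
\end{gather*}
Then
\begin{equation}\label{4.2}
1=\varphi_0+\sum_{r=1}^{r_0}\varphi_r+\varphi_-+\varphi_*+\varphi_+,
\end{equation}
where $\varphi_-$ is supported in
$S:=\{M_{r_0}\leqslant|\eta|\leqslant K-K^{2/5}\}$ and $\varphi_+$
in $\{|\eta|\geqslant K+K^{2/5}\}$. This partition is independent
of $k$. By Lemma~\ref{lm4.2}, $[\varphi_r]\leqslant C$ for
$0\leqslant r\leqslant r_0$. A dyadic decomposition in the distance
to $\pm K$ writes $\varphi_-$ and $1-\varphi_+$ as sums of
$\cO(\ln K)$ functions from Item~\ref{lm4.2.1} of that lemma with
bounded $\|\Phi\|_{C^2}$. Hence $[\varphi_\pm]\leqslant C\ln K$.

The value $f(k^2)$ is the sum of
$\IM\tr\big((U-1)\varphi(\sqrt{A_1})\big)$ over the terms $\varphi$
of (\ref{4.2}). If $\varphi$ has compact support, $U-1$ can be
replaced here by $U$. We treat the terms in turn.

\smallskip
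\emph{The term $\varphi_0$.} By Lemma~\ref{lm4.2} we can replace
$\E^{\iu b_jg}$ by $F_j(\eta)=\E^{\iu b_jg(\eta)}\chi(\eta/2M_0)$,
with an error $\cO(1)$. As a function of $\eta/M_0$, $F_j$ has
$C^2$-norm at most $C(M_0^2/K)^2=CK^{2/5}$. So we can further
replace $F_j(\sqrt{A_j})$ by $F_j(\sqrt{A_1})$, with an error
$\cO(K^{2/5})$. We are left with the sum of
$\E^{\iu Tg}\varphi_0$ over the spectrum of $\sqrt{A_1}$. This
function has total variation $\cO(K^{1/5})$. Comparing the sums
over the arithmetic progressions with integrals, we obtain
\begin{equation}\label{4.3}
\begin{aligned}
\tr U\varphi_0(\sqrt{A_1})
&=\frac D\pi\int\limits_0^\infty\E^{\iu Tg(\eta)}\varphi_0(\eta)\,d\eta
+\cO(K^{2/5})
\\
&=D\Big(\frac{K}{2\pi T}\Big)^{1/2}\E^{\iu(kT-\pi/4)}+\cO(K^{2/5}).
\end{aligned}
\end{equation}
For the second equality we use that
$g(\eta)=k-\eta^2/2k+\cO(K^{-3/5})$ on the support of $\varphi_0$,
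and that removing $\varphi_0$ changes the Fresnel integral by
$\cO(K/M_0)$.

\smallskip
\emph{The terms $\varphi_r$, $r\geqslant1$.} We claim that each of
them contributes $\cO(1)$. Let $M:=M_r$, and let $\varphi$ be the
part of $\varphi_r$ supported in $[M/2,2M]$. The operator
$\mathbf U:=\E^{\iu b_mg(P_m)}\cdots\E^{\iu b_1g(P_1)}$ commutes
with $\Sigma$, and
$\varphi_r(P_1)=\varphi(P_1)+\Sigma\varphi(P_1)\Sigma$. Therefore
\begin{equation}\label{4.4}
\tr U\varphi_r(\sqrt{A_1})
=\tfrac12\tr\,(1+\Sigma)\mathbf U\varphi_r(P_1)
=\tr\mathbf U\varphi(P_1)+\tr\Sigma\mathbf U\varphi(P_1).
\end{equation}
Let $\mathcal{E}$ be the spectral projection of $P_1$ for
$(0,+\infty)$. By Lemma~\ref{lm4.2}, the operator
$\Sigma\mathbf U\varphi(P_1)=\Sigma\mathbf U\varphi(P_1)\mathcal{E}$
differs by $\cO(1)$ in the trace norm from
\begin{equation*}
\Sigma\varphi(P_1)\mathbf U\mathcal{E}
=\varphi(-P_1)\Sigma\mathbf U\mathcal{E}.
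\end{equation*}
This operator has zero trace, since $\mathcal{E}\varphi(-P_1)=0$.
So the last term in (\ref{4.4}) is $\cO(1)$.

By the same lemma, $\tr\mathbf U\varphi(P_1)=\tr Y+\cO(1)$, where
$Y=F_m(P_m)\cdots F_1(P_1)$. Here $F_1=\E^{\iu b_1g}\varphi$ and
$F_j=\E^{\iu b_jg}\widetilde\chi(\eta/M)$ for $j\geqslant2$, with a
fixed smooth cut-off function $\widetilde\chi$ supported in
$[1/4,4]$ and equal to one on $[1/2,2]$. We write
\begin{equation}\label{4.5}
F_j(P_j)=\int\limits_{\mathbb{R}}\widehat F_j(t)\E^{-\iu tP_j}\,dt,
\qquad
\widehat F_j(t):=\frac1{2\pi}\int\limits_{\mathbb{R}}
F_j(\eta)\E^{\iu t\eta}\,d\eta.
\end{equation}
On the support of $F_j$ we have $M/4K\leqslant-g'\leqslant8M/K$.
For $t$ outside $\Delta_j:=[b_jM/8K,\,16b_jM/K]$, integration by
parts therefore gives
\begin{equation*}
|\widehat F_j(t)|\leqslant C_qM\big(M|t|+M^2/K\big)^{-q}
\qquad\text{for every }q.
\end{equation*}
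Let $Y_0$ be the product obtained from $Y$ by restricting the first
integral in (\ref{4.5}) to $\Delta_j$. Since
$M^2/K\geqslant K^{1/5}$, we have $\|Y-Y_0\|=\cO(K^{-\infty})$.

The operator $Y_0$ is a superposition of the transports
$\E^{-\iu t_mP_m}\cdots\E^{-\iu t_1P_1}$ with total time between
$TM/8K$ and $16T\varkappa$. By (\ref{4.1}), almost every point of
$X$ is reflected at most once during such a transport. It either
ends on the other copy of $(0,D)$ or is shifted by at least
$TM/8K$. We cut each copy into $\cO(K)$ intervals shorter than
$TM/8K$ and denote their indicator functions by $\mathbf 1_\beta$.
Then $\mathbf 1_\beta Y_0\mathbf 1_\beta=0$. As
$\rank Y\leqslant CK$, we get
\begin{equation*}
|\tr Y|\leqslant\sum_\beta|\tr\mathbf 1_\beta Y\mathbf 1_\beta|
\leqslant CK^2\|Y-Y_0\|=\cO(K^{-\infty}).
\end{equation*}
This proves the claim. Together these terms contribute
$\cO(\ln K)$.

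\smallskip
\emph{The terms $\varphi_*$ and $\varphi_+$.} By (\ref{2.1}), the
first contributes $\cO(K^{2/5})$. On the support of $\varphi_+$ we
have $\E^{\iu b_jg}=1$. By Lemma~\ref{lm4.2} the second therefore
contributes $\cO(\ln K)$.

\smallskip
\emph{The term $\varphi_-$.} With an error $\cO(\ln K)$ we multiply
each function $\E^{\iu b_jg}$ by the indicator function of $S$.
Expanding in the eigenfunctions of $A_1,\ldots,A_m$, we obtain
\begin{equation}\label{4.6}
\tr U\varphi_-(\sqrt{A_1})=\sum_{\boldsymbol\eta}
c_{\boldsymbol\eta}\E^{\iu\Psi_{\boldsymbol\eta}(k)}+\cO(\ln K),\qquad
\Psi_{\boldsymbol\eta}(k):=\sum_{j=1}^mb_j\sqrt{k^2-\eta_j^2}.
\end{equation}
Here $\eta_j$ runs over the eigenvalues of $\sqrt{A_j}$ in $S$.
There are $\cO(K^m)$ terms, and the coefficients are independent of
$k$ and bounded by one. For each phase
$\Psi=\Psi_{\boldsymbol\eta}$, the inequalities
$\eta_j\geqslant\varkappa K/2$ and $k-\eta_j\geqslant K^{2/5}/2$
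imply
\begin{equation}\label{4.7}
\Psi'\geqslant T(1+\varkappa^2/8),\qquad
|\Psi^{(q)}|\leqslant C_qK^{-2(q-1)/5}\,\Psi',\quad q\geqslant2.
\end{equation}

\smallskip
\emph{Averaging.} We fix a non-negative function
$\zeta\in C_0^\infty(0,1)$ with unit integral and put
\begin{equation*}
\langle F\rangle:=K^{-\e}\int F(k)\,\E^{-\iu kT}\,
\zeta\Big(\frac{K-k}{K^\e}\Big)\,dk.
\end{equation*}
By (\ref{4.7}) we have $|\pm\Psi'-T|\geqslant c\Psi'$. Repeated
integration by parts gives
$\langle\E^{\pm\iu\Psi}\rangle=\cO(K^{-\infty})$, uniformly in
$\boldsymbol\eta$. So the imaginary part of the sum in (\ref{4.6})
has a negligible average. Only (\ref{4.3}) remains, and
\begin{equation*}
|\langle f(k^2)\rangle|
=\frac D2\Big(\frac{K}{2\pi T}\Big)^{1/2}+\cO(K^{2/5}).
\end{equation*}
The left-hand side does not exceed the maximum of $|f(k^2)|$ over
$[K-K^\e,K]$, which proves the lemma.
\end{proof}

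\section{The spectrum for periodic windows}

The spectrum of $H$ is the union of the spectra of the
$\theta$-quasi-periodic problems on $(0,T)\times(0,D)$, and their
eigenvalues are continuous in $\theta$. If $\lambda\notin\sigma(H)$,
the function $N(\lambda,\cdot)$ is therefore constant. Then
(\ref{1.2}) with $p=1$ gives
\begin{equation}\label{5.1}
|f(\lambda)|\leqslant C\ln^2\lambda,\qquad
\lambda\notin\sigma(H),\quad\lambda\geqslant2.
\end{equation}
The next lemma shows that $f$ cannot become large between two gaps
that are close to each other.

\begin{lemma}\label{lm5.1}
Let $\lambda_2=k^2$, $k\geqslant4$, and
$0<\lambda_2-\lambda_1\leqslant k$. Then for
$\lambda\in[\lambda_1,\lambda_2]$
\begin{equation*}
|f(\lambda)|\leqslant\max\{|f(\lambda_1)|,|f(\lambda_2)|\}
+C+C(\lambda_2-\lambda_1)^2\,\frac{\ln k}{k}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\widetilde G_j$ be the product of $G_j$ and the spectral
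projection of $A_j$ for $[0,k^2-2k]$. We define $\widetilde f$ as
$f$, with $\widetilde G_j$ in place of $G_j$. By (\ref{2.1}), the
difference $\E^{\iu b_jG_j}-\E^{\iu b_j\widetilde G_j}$ has bounded
rank. Hence $|f-\widetilde f|\leqslant C$ on
$[\lambda_1,\lambda_2]$.

For an eigenvalue $a\leqslant k^2-2k$ we have $k-\sqrt a\geqslant1$
and $\lambda-a\geqslant k(k-\sqrt a)/2$. By (\ref{2.1}), the
derivatives in $\lambda$ satisfy
\begin{equation*}
\tr(\widetilde G_j')^2=\sum_a\frac{1}{4(\lambda-a)}
\leqslant C\,\frac{\ln k}{k},\qquad
\|\widetilde G_j''\|_1=\sum_a\frac{1}{4(\lambda-a)^{3/2}}
\leqslant Ck^{-3/2}.
\end{equation*}
Each $\widetilde G_j$ commutes with its derivatives. We
differentiate the product of the exponentials twice and use the
Cauchy--Schwarz inequality for the Hilbert--Schmidt norm. This
gives $|\widetilde f''|\leqslant Ck^{-1}\ln k$. It remains to
compare $\widetilde f$ with its linear interpolant.
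\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We begin with Item~\ref{th2.2} and may assume that
$\e\leqslant1/5$. Lemma~\ref{lm4.1} with $K=\sqrt\lambda-1$ gives a
point $\lambda_*$ such that
\begin{equation*}
\lambda-4\lambda^{(1+\e)/2}\leqslant\lambda_*
\leqslant\lambda-\lambda^{1/2},\qquad
|f(\lambda_*)|\geqslant c_0\lambda^{1/4},
\end{equation*}
where $c_0>0$ depends only on the geometry. Let
$s:=c\lambda^{3/8}(\ln\lambda)^{-1/2}$. Suppose that each of the
intervals $[\lambda_*-s,\lambda_*)$ and $(\lambda_*,\lambda_*+s]$
contains a point outside $\sigma(H)$. Then (\ref{5.1}) and
Lemma~\ref{lm5.1} give
\begin{equation*}
|f(\lambda_*)|\leqslant C\ln^2\lambda+Cc^2\lambda^{1/4}.
\end{equation*}
This is impossible if $c$ is small and $\lambda$ is large. So one
of the two intervals lies in $\sigma(H)$. For large $\lambda$ both
are contained in $[\lambda-\lambda^{1/2+\e},\lambda]$.

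For Item~\ref{th2.1}, separation of variables gives
\begin{equation*}
\sigma(H_h)=\bigcup_{q\geqslant1}\big(\sigma(H)+\mu_q\big),\qquad
\mu_q:=\frac{\pi^2q^2}{h^2}.
\end{equation*}
Let $\lambda$ be large, and let $\Delta\subset\sigma(H)$ be the
interval from Item~\ref{th2.2} with $\e=1/6$. Then $\lambda-\Delta$
is a subinterval of $[0,\lambda^{2/3}]$ of length
$c\lambda^{3/8}(\ln\lambda)^{-1/2}$. In this range consecutive
numbers $\mu_q$ differ by $\cO(\lambda^{1/3})$. Since $1/3<3/8$,
the interval $\lambda-\Delta$ contains some $\mu_q$. Hence
$\lambda\in\sigma(H_h)$. Finally, $\sigma(H_h)$ is a locally finite
union of bands, so the number of gaps is finite.
\end{proof}

\section{The spectrum of an array of waveguides}

It remains to prove Theorem~\ref{th3}. After adding a constant we
may assume that $0\leqslant V\leqslant V_0$. The Floquet
decomposition in $x_2$ represents $H_{\mathrm a}+V$ as the direct
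integral of the operators $H^\vartheta$ in $\Pi$ with the condition
$u(x_1,D)=\E^{\iu\vartheta}u(x_1,0)$. After conjugation by
$\E^{\iu\vartheta x_2/D}$ their resolvents are norm continuous in
$\vartheta$. Hence
$\sigma(H^\vartheta)\subseteq\sigma(H_{\mathrm a}+V)$ for every
$\vartheta\in[-\pi,\pi]$. Let $H_I^\vartheta$ be the corresponding
operator in $I\times(0,D)$ with the Dirichlet condition on the
lateral sides, and let $N_I^\vartheta$ be its counting function.

\begin{lemma}\label{lm6.1}
Let $\lambda>0$ and $\lambda\notin\sigma(H_{\mathrm a}+V)$. Then
$|N_I^\vartheta(\lambda)-N_I^{\vartheta'}(\lambda)|$ is bounded
uniformly in $\vartheta$, $\vartheta'$ and in all sufficiently long
intervals $I$.
\end{lemma}

\begin{proof}
Let the distance from $\lambda$ to the spectrum be at least $4\e$,
where $0<\e\leqslant1$. Let $u$ belong to the spectral subspace of
$H_I^\vartheta$ for $[\lambda-\e,\lambda+\e]$. Then
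$\|\nabla u\|^2\leqslant(\lambda+1)\|u\|^2$.

For $R\geqslant1$ and $|I|>2R$ we take $\chi\in C_0^\infty(I)$ with
$0\leqslant\chi\leqslant1$ and $|\chi'|+|\chi''|\leqslant C/R$,
equal to one at distance greater than $R$ from $\partial I$. The
function $\chi(x_1)u$ lies in the domain of $H^\vartheta$, and
\begin{equation*}
4\e\|\chi u\|\leqslant\|(H^\vartheta-\lambda)\chi u\|
\leqslant\e\|u\|+\Big\|2\chi'\frac{\partial u}{\partial x_1}+\chi''u\Big\|
\leqslant2\e\|u\|,
\end{equation*}
provided $R=R(\lambda,\e)$ is large. Thus
$\|u\|\leqslant2\|u\|_{L_2(\Omega)}$, where $\Omega$ consists of
the two end rectangles of length $R$. Restriction to $\Omega$ is
therefore injective on the spectral subspace, and
\begin{equation*}
\|\nabla u\|_{L_2(\Omega)}^2\leqslant4(\lambda+1)\|u\|_{L_2(\Omega)}^2.
\end{equation*}
Comparison with the Neumann Laplacian in $\Omega$ now bounds the
number of eigenvalues of $H_I^\vartheta$ in
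$[\lambda-\e,\lambda+\e]$, uniformly in $I$ and $\vartheta$.

Multiplication by $\E^{\iu(\vartheta'-\vartheta)x_2/D}$ and the
minimax principle show that the square roots of the eigenvalues of
$H_I^\vartheta$ are Lipschitz in $\vartheta$ with constant $1/D$.
So we can pass from $\vartheta$ to $\vartheta'$ in a bounded number
of steps, in each of which only eigenvalues from
$[\lambda-\e,\lambda+\e]$ can cross $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Here the constants depend only on $J$, $D$, $c_1$, $c_2$ and $V_0$.
Let $\lambda=k^2$ be large, and let $\cW_I^\vartheta$ be the
function $\cW_I$ for the transverse operators of
Remark~\ref{rm3.1}. If $\lambda$ is replaced by $\lambda-V_0$, a
non-zero term $(\lambda-a)^{1/2}$ of $\tr G$ decreases by at most
$\min\{V_0^{1/2},V_0(\lambda-a)^{-1/2}\}$. By (\ref{2.1}), $\tr G$
changes by $\cO(1)$. Hence the minimax principle, (\ref{1.1}) and
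Remark~\ref{rm3.1} give, for the intervals in (\ref{1.3}),
\begin{equation}\label{6.1}
|N_I^\vartheta(\lambda)-\cW_I^\vartheta(\lambda)|
\leqslant C|I|\ln^2\lambda+C\lambda^{1/2}.
\end{equation}

For $x_1\notin\mathcal{C}$ the cross-section contains a Dirichlet
point, so the transverse spectrum does not depend on $\vartheta$.
For $x_1\in\mathcal{C}$ the trace $\tr G(x_1)$ equals
\begin{equation*}
Q(\vartheta):=\sum_{q\in\mathbb{Z}}
\Big(\lambda-\frac{(\vartheta+2\pi q)^2}{D^2}\Big)_+^{1/2}.
\end{equation*}
Therefore
$\cW_I^\vartheta-\cW_I^{\vartheta'}
=\pi^{-1}|I\cap\mathcal{C}|\,\big(Q(\vartheta)-Q(\vartheta')\big)$.

Suppose that $\lambda\notin\sigma(H_{\mathrm a}+V)$. We divide
(\ref{6.1}) by $|I|$ and let $|I|\to\infty$. By Lemma~\ref{lm6.1}
and (\ref{1.3}),
\begin{equation}\label{6.2}
\max Q-\min Q\leqslant C\ln^2\lambda.
\end{equation}
On the other hand, in terms of the Bessel function $\mathrm{J}_1$
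we have for $p=1,2$
\begin{equation*}
\frac1{2\pi}\int\limits_{-\pi}^{\pi}Q(\vartheta)\E^{\iu p\vartheta}\,d\vartheta
=\frac{k\,\mathrm{J}_1(pkD)}{2p}
=\Big(\frac{k}{2\pi p^3D}\Big)^{1/2}\sin\Big(pkD-\frac\pi4\Big)
+\cO(k^{-1/2}).
\end{equation*}
As in \cite{DT}, we observe that the periodic functions
$\sin(z-\pi/4)$ and $\sin(2z-\pi/4)$ have no common zeros. Hence
$\max Q-\min Q\geqslant c\lambda^{1/4}$. For
$\lambda\geqslant\lambda_0$ this contradicts (\ref{6.2}), and so
every such $\lambda$ belongs to the spectrum.
\end{proof}

\end{document}
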